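\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, url}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\fch}{\mathrm{fch}}
\newcommand{\aic}{{a.i.c.}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoUn}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

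\title{Flat covers, closed immersions, and valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local rings all of whose non-zero quotients are local for the fppf topology: they are the rings whose ideals are totally ordered and in which monic polynomials have roots. It follows that the coarsest refinement of the fppf topology in which covers lift along closed immersions is generated by Zariski covers, roots of monic polynomials, and the blow-up of the plane, and that no finitary subcanonical refinement has exact direct images along closed immersions. We also classify the closed subschemes of a smooth variety over a perfect field whose fppf covers lift: their connected components are smooth, or are curvilinear points.
\end{abstract}

\maketitle

\section*{Introduction}

A non-zero quotient of a local ring is local, and the same holds with ``henselian'' or ``strictly henselian'' added. This is the reason why Zariski, Nisnevich, and \'etale covers of a closed subscheme can be refined by covers of the ambient scheme, and why direct image along a closed immersion is exact for these topologies. Gabber and Kelly \cite{GK15} describe the local rings of many more topologies, and deduce exactness for several of them. The fppf topology escapes on both counts. They give no description of its local rings, and they observe that a failure of exactness would produce one with a quotient which is no longer fppf-local \cite[Rem.\ 3.4, Lem.\ 3.5]{GK15}. The underlying question, whether flat covers lift along closed immersions after refinement, is raised in \cite[Tag 04C5]{Sta}.

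In this article we find out exactly when such lifting is possible. The answer involves valuation rings, although the question is only about flatness.

\begin{defi}
A ring is \emph{absolutely integrally closed} (or \aic{}) if every monic polynomial of positive degree has a root in it. A non-zero ring is a \emph{chain ring} if any two elements are \emph{comparable}, meaning that one divides the other. A \emph{point} of an $R$-algebra $B$ in an $R$-algebra $C$ is an $R$-homomorphism $B \to C$; when $C$ is not mentioned it is $R$. A local ring $R$ is \emph{fppf-local} if every faithfully flat $R$-algebra of finite presentation has a point.
\end{defi}

Valuation rings are, by convention, the chain rings which are domains. To see that a local ring is fppf-local it is enough to test the finite free algebras of positive rank: a ring passing this test is \aic{}, hence henselian, and \cite[Cor.\ 17.16.2, Thm.\ 18.5.11]{EGAIV4} apply.

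\begin{theoUn}[\ref{theo:rings}]
All non-zero quotients of a local ring $R$ are fppf-local if and only if $R$ is an \aic{} chain ring.
\end{theoUn}

Let $S$ be a separated noetherian scheme and $\Sch/S$ the category of separated $S$-schemes of finite type. We define the \emph{flat chain topology} (or $\fch$) on $\Sch/S$ to be the one generated by the Zariski covers and the families
\begin{gather}
\{ \Spec \OO_X[T]/(f) \to X \}, \label{equa:monic} \\
\{ \Spec \OO_X[T]/(xT - y) \to X, \quad \Spec \OO_X[T]/(yT - x) \to X \}, \label{equa:blowup}
\end{gather}
where $f$ is monic of positive degree and $x, y \in \Gamma(X, \OO_X)$. The families \eqref{equa:blowup} are the pullbacks of the two charts of the blow-up of the plane at the origin. Table~\ref{tabl:local} places $\fch$ between two known topologies. A topology is called \emph{finitary} if every covering family can be refined by a finite one.

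\begin{table}[h]
\begin{center}
\begin{tabular}{ccc}
topology & generators besides Zariski covers & local rings \\ \hline
chain \cite{Kel24} & \eqref{equa:blowup} & chain rings \\
$\fch$ & \eqref{equa:monic}, \eqref{equa:blowup} & \aic{} chain rings \\
h \cite{GK15} & \eqref{equa:monic}, \eqref{equa:blowup}, closed covers & \aic{} valuation rings \\ \hline
\end{tabular}
\caption{Three topologies and their local rings.} \label{tabl:local}
\end{center}
\end{table}

\begin{theoUn}[\ref{theo:topology}]
The topology $\fch$ is the coarsest topology finer than the fppf topology in which covers lift along closed immersions, and direct image along a closed immersion is exact for $\fch$. If $S \neq \varnothing$, no finitary subcanonical topology finer than the fppf topology makes all these direct images exact.
\end{theoUn}

So flat descent and lifting together force blow-ups to be covers. Exactness fails for the fppf topology itself, and passing to the trace of the fpqc topology on $\Sch/S$ does not repair it. One can also ask the lifting question for one subscheme at a time.

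\begin{theoUn}[\ref{theo:subschemes}]
Let $Z$ be a closed subscheme of a smooth variety $X$ over a perfect field $k$. Every fppf cover of $Z$ is refined by the restriction of an fppf cover of $X$ if and only if each connected component of $Z$ is either smooth or of the form $\Spec k'[x]/(x^n)$ with $k'/k$ finite. The answer is the same if fpqc covers of $X$ are allowed.
\end{theoUn}

For example, a node, a double line, and $\Spec k[x,y]/(x,y)^2$ all have flat covers which do not lift to the plane.

The fppf-local rings were studied independently of \cite{GK15} by Schr\"oer \cite{Sch17}. That an \aic{} local domain is fppf-local was noted in \cite{dJ11}, and also follows from \cite[Thm.\ 2.6]{GK15}. Wraith's conjecture (\cite{Wra79}, see \cite[\S 21]{Ble21}) predicts the same for every \aic{} local ring. Theorem~\ref{theo:rings} shows that this is false, but becomes true after adding the single axiom that any two elements are comparable. Chain rings were introduced into this subject by Kelly \cite{Kel24}, who identified them as the local rings for smooth blow-ups. We do not obtain a description of all fppf-local rings, only of those which remain fppf-local under passage to quotients.

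Section~\ref{sect:quartic} shows that one explicit algebra of rank four forces elements to be comparable. Section~\ref{sect:chain} proves the converse half of Theorem~\ref{theo:rings} by computing an Euler characteristic on a blow-up in two ways. The last two sections contain the geometric statements.

\section{A quartic algebra} \label{sect:quartic}

In this section we show that lifting finite flat covers of degree four produces divisibility relations.

Let $A$ be a ring and $s, t, x, y \in A$. Consider the following polynomials in three variables $a, b, c$.
\begin{align*}
F_1 &= x(b+s+t) - a^2, & F_2 &= xc - ab, & F_3 &= xy - b(b+t), \\
F_4 &= ac - b(b+s+t), & F_5 &= ay - (b+t)c, & F_6 &= (b+s)y - c^2.
\end{align*}
We set $B(s,t,x,y) = (A/st)[a,b,c]/(F_1, \dots, F_6)$.

\begin{lemm} \label{lemm:free}
The algebra $B(s,t,x,y)$ is free over $A/st$ with basis $1, a, b, c$.
\end{lemm}

\begin{proof}
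The six relations are equivalent to the multiplication table
\begin{align*}
a^2 &= x(s+t) + xb, & ab &= xc, & ac &= xy + sb, \\
b^2 &= xy - tb, & bc &= ya - tc, & c^2 &= ys + yb.
\end{align*}
It is associative modulo $st$. Indeed, in whichever order the factors are multiplied, one finds
\begin{gather*}
a^2b = x^2y + xsb, \quad a^2c = xya + xsc, \quad ab^2 = xya - xtc, \quad abc = xy(s+b), \\
ac^2 = ysa + xyc, \quad b^2c = xyc - tya + t^2c, \quad bc^2 = xy^2 + y(s-t)b. \qedhere
\end{gather*}
\end{proof}

\begin{rema}
For $s = t = 0$ the $F_j$ are the equations of the cone over the rational normal quartic, with coordinates $x,a,b,c,y$. The parameters $s$ and $t$ move it into the two components of its deformation space discovered by Pinkham \cite{Pin74}. For the general structure of covers of degree four see \cite{HM99}.
\end{rema}

\begin{prop} \label{prop:comparable}
Let $R$ be a local ring and $s,t,x,y \in R$. If $B(s,t,x,y)$ has a point in $R/st$, then $x$ and $y$ are comparable modulo the ideal $J = (s,t) + \Ann(st)$.
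\end{prop}

\begin{proof}
Lifting the point gives $a,b,c,w_1, \dots, w_6 \in R$ with $F_j(a,b,c) = st\,w_j$. The left column below consists of polynomial identities. Substituting $F_j = st\,w_j$ in them and factoring out $st$ shows that the elements $L_i$ of the right column lie in $J$.
{\small
\begin{align*}
xF_4 - aF_2 + bF_1 &= 0 & L_1 &= w_4x - w_2a + w_1b \\
xF_5 - aF_3 + (b{+}t)F_2 &= 0 & L_2 &= w_5x - w_3a + w_2b \\
xF_6 + cF_2 + bF_4 - (b{+}s)F_3 &= stb & L_3 &= w_6x + w_2c + (w_4{-}w_3{-}1)b \\
aF_6 - (b{+}s)F_5 + cF_4 &= stc & L_4 &= w_6a - w_5b + (w_4{-}1)c \\
aF_4 - (b{+}s{+}t)F_2 + cF_1 &= 0 & L_5 &= w_4a - w_2b + w_1c \\
yF_1 + aF_5 + (b{+}t)F_4 - (b{+}s{+}t)F_3 &= 0 & L_6 &= w_1y + w_5a + (w_4{-}w_3)b \\
yF_2 - cF_3 + bF_5 &= 0 & L_7 &= w_2y - w_3c + w_5b \\
yF_4 - cF_5 + (b{+}t)F_6 &= sty & L_8 &= (w_4{-}1)y - w_5c + w_6b
\end{align*}}%
We now work in $R/J$, which we may assume is non-zero, and use only the equations $L_i = 0$. The substitution
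\[ x \leftrightarrow y, \quad a \leftrightarrow c, \quad (w_1, \dots, w_6) \mapsto (-w_6, -w_5, -w_3, 1 - w_4, -w_2, -w_1) \]
sends $L_i$ to $-L_{9-i}$. As one of $w_4$ and $1 - w_4$ is a unit, we may assume that $w_4$ is. Put
\[ \Pi = w_1w_6 - w_2w_5 + (w_3 - w_4)w_4, \quad D = w_4^2 - w_1w_6, \quad E = w_2^2 - w_1(1 + w_3). \]
Expanding, we get
\begin{align*}
w_4L_6 - w_5L_5 - w_1L_8 &= w_1y - \Pi b, \\
(w_4 - w_3)L_1 + w_2(L_2 + L_5) - w_1L_3 &= w_1b - \Pi x, \\
w_4L_1 + w_2L_5 - w_1L_3 &= Dx - Eb, \\
w_2L_7 + w_3(w_4L_3 - w_2L_4 - w_6L_1) &= Ey - Db + (1 + w_3)(w_1y - \Pi b).
\end{align*}
Hence $w_1y = \Pi b$, $w_1b = \Pi x$, $Dx = Eb$, and $Db = Ey$. If $w_1$ is a unit, the first two equations show that $x$ divides $y$. If it is not, then $D$ is a unit, and the last two show that $y$ divides $x$.
\end{proof}

Extracting roots removes the error term $J$.

\begin{prop} \label{prop:chain}
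Let $R$ be an \aic{} local ring such that $B(s,s,x,y)$ has a point in $R/s^2$ for all non-units $s,x,y \in R$. Then $R$ is a chain ring.
\end{prop}

\begin{proof}
Let $\m$ be the maximal ideal and $k$ the residue field. Any two elements of $\m$ can be written $x^9, y^9$ with $x, y \in \m$. Let $\ell$ be one of $x$, $y$, $x+y$, and apply Proposition~\ref{prop:comparable} with $s = t = \ell^2$. We find that $\ell^4$ kills an element of the form $x - ry - r'\ell^2$ or $y - rx - r'\ell^2$. Since $r'\ell \in \m$, such an element is a linear combination of $x$ and $y$ with at least one unit coefficient.

Put $\mathfrak{a} = (x,y)$ and consider the surjection $k[\xi, \eta] \to \bigoplus_n \mathfrak{a}^n / \m\mathfrak{a}^n$ sending $\xi, \eta$ to $x, y$. By the above, its kernel contains three forms
\[ \xi^4\lambda_1, \qquad \eta^4\lambda_2, \qquad (\xi + \eta)^4\lambda_3 \]
with the $\lambda_i$ linear and non-zero. Their greatest common divisor $G$ has degree $\delta \leq 1$, because a product of two linear forms is coprime to at least one of $\xi, \eta, \xi + \eta$. Binary forms of degree $d$ without a common zero generate all forms of degree $\geq 2d - 1$ (extend $k$ and choose two coprime linear combinations). Taking $d = 5 - \delta$, we see that the kernel contains every multiple of $G$ of degree $9$. So $\mathfrak{a}^9/\m\mathfrak{a}^9$ is spanned by $x^9$ or by $y^9$, and by Nakayama's lemma that element generates $\mathfrak{a}^9$. In particular it divides the other one.
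\end{proof}

\begin{rema}
Let $R$ be the integral closure of $k[[x,y]]$ in an algebraic closure of its fraction field, for any field $k$. This ring is fppf-local. As $x$ and $y$ are not comparable modulo $x^2$, the algebra $B(x^2,x^2,x,y)$ has no point in $R/x^4$. So $R/x^4$ is an \aic{} local ring which is not fppf-local.
\end{rema}

\section{Finite flat algebras over chain rings} \label{sect:chain}

In this section we prove that \aic{} chain rings are fppf-local. The main step is a statement in noetherian commutative algebra.

\begin{prop} \label{prop:blowup}
Let $Q$ be a noetherian domain, $J \neq Q$ an ideal of finite colength, and $g \in J$ a non-zero element. Suppose that $Q/J$ has finite projective dimension over $Q/g$. Then $g$ generates $J\OO_X$ at some point of the exceptional divisor $E = V(J\OO_X)$ of the blow-up $X$ of $J$.
\end{prop}

\begin{proof}
Write $g\OO_X = \cD \cdot J\OO_X$ with $\cD \subseteq \OO_X$ an invertible ideal. Suppose the conclusion is false. Then $E \subseteq V(\cD)$ as sets, so $V(g) = V(\cD)$ as sets.

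\emph{A resolution.} Let $f_1, \dots, f_r$ generate $J$. Start from the Koszul complex with variables $T, T_1, \dots, T_r$, where $dT = g$ and $dT_j = f_j$. By adjoining exterior and divided power variables of degrees $\geq 2$ we obtain a strictly graded-commutative dg algebra $\cT$ which is a resolution of $Q/J$ by finite free $Q$-modules \cite[Thm.\ 1]{Tat57}. As a graded module $\cT = \cT' \oplus T\cT'$, where $\cT'$ is the subalgebra on the variables other than $T$. Thus $\cT$ is semi-free over the Koszul complex of $g$, which resolves $Q/g$. It follows that $F = \cT/(g,T)\cT$ is a free resolution of $Q/J$ over $Q/g$. Let $m$ be the projective dimension of $Q/J$ over $Q/g$.

\emph{Lifting it.} The map $\cD^{\oplus r} \to g\OO_X$, $(a_j) \mapsto \sum a_jf_j$, is a surjection of vector bundles. Let $p: Y \to X$ be the scheme of preimages of the section $g$. It is a torsor under a vector bundle, and carries sections $a_j$ of $\cD\OO_Y$ with $g = \sum a_jf_j$. So $\theta = T - \sum a_jT_j$ is a cycle of square zero in $\cT_Y = \cT \otimes_Q \OO_Y$. Put $\cG = \cT_Y/\theta\cT_Y$. This is a dg algebra whose underlying graded module is $\cT' \otimes_Q \OO_Y$, and it has two properties:
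\begin{enumerate}[(i)]
 \item multiplication by $f_j = dT_j$ on $\cG$ is homotopic to zero;
 \item $\cG/\cD\cG = F \otimes_{Q/g} \OO_Y/\cD\OO_Y$.
\end{enumerate}
By (i) the complex $\cG$ is locally contractible outside $p^{-1}E$. By (ii) its fibres at the points of $p^{-1}E$ have no homology in degrees $> m$. Passing to minimal complexes over the local rings of $Y$, we conclude that $\cG$ has Tor-amplitude in $[0,m]$.

\emph{Two Euler characteristics.} The scheme $E$ is projective over the artinian ring $Q/J$, so lengths of cohomology define a homomorphism $\chi: G_0(E) \to \ZZ$ on the Grothendieck group of coherent sheaves. Pullback along a flat morphism of separated noetherian schemes whose fibres are affine spaces is an isomorphism on $G_0$ \cite[\S 7, Prop.\ 4.1]{Qui73}. We may therefore regard $\chi$ as a function on $G_0(p^{-1}E)$ too. For a coherent sheaf $\cF$ on $X$ put
\[ \lambda(\cF) = \sum_{i=0}^m (-1)^i \chi\bigl(H_i(\cG \otimes p^*\cF)\bigr), \qquad \mu(\cF) = \sum_{i=0}^m (-1)^i \chi\bigl(H_i(F \otimes_{Q/g} \cF)\bigr), \]
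the second only when $g\cF = 0$. All the homology sheaves here are killed by $J$, so the expressions make sense. Both are additive in short exact sequences. By (ii) and the flatness of $p$ they agree when $\cD\cF = 0$. Since a power of $\cD$ kills $\OO_X/g$, we obtain
\[ \mu(\OO_X/g) = \lambda(\OO_X/g) = \lambda(\OO_X) - \lambda(\OO_X) = 0. \]

On the other hand, $\mu(\OO_X/g)$ is the alternating sum of the lengths of the homology of
\[ F \otimes^L_{Q/g} R\Gamma(X, \OO_X/g) = F \otimes^L_{Q/g} \bigl(Q/g \otimes^L_Q R\Gamma(X, \OO_X)\bigr). \]
The cone $C$ of $Q \to R\Gamma(X, \OO_X)$ is bounded with homology of finite length. Hence $Q/g \otimes^L_Q C$ has class zero in the Grothendieck group of $Q/g$-modules of finite length. As $F$ is perfect, $C$ contributes nothing, and $\mu(\OO_X/g)$ is the length of $Q/J$. This is positive, a contradiction.
\end{proof}

\begin{rema}
For $(Q, \m)$ local, the weaker conclusion $g \notin \m J$ follows from work of Shamash \cite{Sha69}. The passage from $X$ to an affine bundle on which a surjection splits is the device of Jouanolou \cite{Jou73}.
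\end{rema}

We will use Robinson's theorem \cite{Rob56}: the theory of non-trivially valued algebraically closed fields is model complete, and becomes complete once the characteristic and the residue characteristic are fixed.

\begin{prop} \label{prop:valuation}
Let $V$ be an \aic{} valuation ring and $g \in V$ a non-unit. Every finite free $V/g$-algebra $B$ of rank $n > 0$ has a point.
\end{prop}

\begin{proof}
If $g = 0$, then $B$ has a point in the algebraically closed field $\Frac(V)$, and it takes values in $V$. Suppose $g \neq 0$. For fixed $n$ the assertion is a first order statement about the valued field $\Frac(V)$. So we may assume that $V$ is the integral closure of a complete discrete valuation ring $V_0$ in an algebraic closure of its fraction field. After enlarging $V_0$, we have $g \in V_0$, and $B$ comes from a finite free $V_0/g$-algebra $B_0$.

Write $B_0 = Q/J$ with $Q = V_0[z_1, \dots, z_n]$. The Koszul complex of the elements $z_i \otimes 1 - 1 \otimes z_i$ on $(Q/g) \otimes_{V_0/g} B_0$ is a finite free resolution of $B_0$ over $Q/g$. Proposition~\ref{prop:blowup} therefore provides a local ring of the blow-up of $J$ in which $g$ is a non-unit and generates $J$. Let $W$ be a valuation ring of an algebraic closure of $\Frac(Q)$ dominating it. Then $JW = gW$, so $B_0$ has a point in $W/g$. Moreover $W$ dominates $V_0$, so it is an extension of $V$. By model completeness $B_0$ has a point in $V/g$.
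\end{proof}

The next lemma reduces chain rings to valuation rings. In characteristic $p$, a chain ring with surjective Frobenius is already a quotient of a valuation ring \cite{Kel24}. The case distinctions in the proof are the classical ones for simple extensions of valued fields, cf.\ \cite{Kap42}.

\begin{lemm} \label{lemm:cover}
Let $R$ be an $\aleph_1$-saturated \aic{} chain ring. Every finite subset of $R$ lies in the image of a homomorphism $V \to R$ with $V$ an \aic{} valuation ring.
\end{lemm}

\begin{proof}
Consider local homomorphisms $\phi: V \to R$ with $V$ a countable valuation ring. A localisation of $\ZZ$ provides one. Write $K = \Frac(V)$, and $v$ for the valuation. We show that $\phi$ can be extended so as to make $K$ algebraically closed, and then so as to reach a given element of $R$. Alternating the two steps proves the lemma. By saturation, a countable $V$-algebra has a point in $R$ (with a prescribed value on a given element) as soon as all its sufficiently large finitely generated subalgebras do.

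\emph{Making $K$ algebraically closed.} By Zorn's lemma we may assume that $\phi$ has no local extension to a valuation ring of a proper algebraic extension of $K$. Then $V$ is henselian, as $R$ is. Suppose that $L/K$ is an extension of minimal degree $n > 1$, with valuation ring $W$. For $\gamma \in W$ the algebra $V[\gamma]$ is defined by one monic polynomial, so it has a point in $R$. To get a contradiction it suffices to show that every finite subset of $W$ is contained in some $V[\gamma]$. For any $\alpha \in L \setminus K$, each element of $L$ is $f(\alpha)$ with $\deg f < n$, and such $f$ split into linear factors over $K$.

Suppose first that $\{v(\alpha - b) : b \in K\}$ has no maximum. Given finitely many $f$ with $f(\alpha) \in W$, let $\{b_i\} \subseteq K$ be a finite non-empty set containing their roots. Choose $b$ with $v(\alpha - b) > v(\alpha - b_i)$ for all $i$. Let $c$ be one of the $b - b_i$ of largest value, and $\gamma = (\alpha - b)/c$. Each $(\alpha - b_i)/(b - b_i)$ is a unit of $W$ lying in $V[\gamma]$. So $f(b) \in V$ and $f(\alpha) \in V[\gamma]$.

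If there is a maximum, translate $\alpha$ so that it is attained at $b = 0$. Then
\begin{equation} \label{equa:monomial}
v\Bigl(\sum_{i < n} a_i\alpha^i\Bigr) = \min_i v(a_i\alpha^i) \qquad (a_i \in K),
\end{equation}
since this holds for linear polynomials and both sides are multiplicative. If $v(\alpha) \in vK$ we scale $\alpha$ to be a unit, and $W = V[\alpha]$. If $v(\alpha)$ has order $e$ modulo $vK$ with $1 < e < n$, the same argument applies to $\alpha^e$. We are left with the case where $vL/vK$ has order $n$ and is generated by each of its non-zero elements. Here \eqref{equa:monomial} holds for every $\alpha$ with $v(\alpha) \notin vK$. Splitting into monomials, it is enough to treat finitely many $\beta \in W$ with $v(\beta) \notin vK$. Let $\delta > 0$ be the least of their values.

If some $\gamma$ satisfies $v(\gamma) \notin vK$ and $0 < nv(\gamma) \leq \delta$, then \eqref{equa:monomial} gives $\beta \in V[\gamma]$. Suppose there is no such $\gamma$. Let $H \subseteq vL$ be the convex subgroup generated by $\delta$, and $\Delta$ its largest proper convex subgroup. Then $\Delta \subseteq vK$. The image of $vK \cap H$ in the archimedean group $H/\Delta$ has index $n$, and is not dense, since otherwise $\delta + vK$ would contain the value of such a $\gamma$. So $H/\Delta \cong \ZZ$, and this image is $n\ZZ$. Choose $\gamma_0$ whose value maps to $1$, and write $\beta = \sum_{i<n} a_i\gamma_0^i$. From $v(a_i) \geq -iv(\gamma_0)$ we see that $a_0 \in V$, and that every negative $v(a_i)$ lies in $\Delta$. So $\gamma = \gamma_0/c$ works for $c \in V$ with $v(c) \in \Delta$ large enough.

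\emph{Reaching an element $r \notin \phi(V)$, when $K$ is algebraically closed.} Write $\bar b = \phi(b)$, and $\n$ for the maximal ideal of $R$. We construct a $V$-algebra $A$ with $V[T] \subseteq A \subseteq K(T)$ and a point $A \to R$ with $T \mapsto r$, such that the localisation $A'$ of $A$ at the preimage of $\n$ is a valuation ring.

Note that if $\bar c \neq 0$ and $\bar c$ divides $\bar d$, then $c$ divides $d$; otherwise $\bar c \in \n\bar c$. Call a disc $b + cV \subseteq V$ \emph{good} if $r \in \bar b + \bar cR$. This forces $\bar c \neq 0$, so the good discs are nested. For each of them $V[(T-b)/c]$ has a point with $T \mapsto r$.

If the good discs have empty intersection, let $A$ be the union of these algebras. Any $b' \in K$ lies outside some good disc $b + cV$, and then $(T - b')/(b - b')$ is a unit of $A'$. So every element of $K(T)^*$ is a constant times a unit of $A'$, and $A'$ is a valuation ring.

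Now suppose that $b$ lies in all good discs. It may happen that $r = \bar b + \bar cu$ with $u$ a unit, in which case $b + cV$ is the smallest good disc. If the residue of $u$ is transcendental over the residue field of $V$, take $A = V[(T-b)/c]$, so that $A'$ is the ring of a Gauss valuation. If not, $u \equiv \bar b_1$ modulo $\n$ for some $b_1 \in V$, and we replace $b$ by $b + cb_1$. After a translation we are reduced to the following situation: the good discs are the $cV$ for $c$ in some set $\mathcal{C}$, and $r \in \bar c\n$ for all $c \in \mathcal{C}$.

Let $A$ be generated by the $T/c$ for $c \in \mathcal{C}$ and the $c'/T$ for non-zero $c' \in V \setminus \mathcal{C}$. For such $c, c'$ we have $c'/c \in V$. If $r = \bar cu$, then $\phi(c'/c)$ does not divide $u$, so $u$ divides it. Hence
\[ V[T/c, c'/T] = V[U,U']/(UU' - c'/c) \]
has a point with $T \mapsto r$, and so does $A$. Any such point sends all $T/c$ and $c'/T$ into $\n$. So each $T - b'$ is a unit of $A'$ times either $b'$ or $T$. It follows that every element of $K(T)^*$ is a unit times either a constant or a power of some $T/d$ with $d \in K^*$. As $T/d$ or $d/T$ lies in $A$, the ring $A'$ is a valuation ring.
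\end{proof}

\begin{theo} \label{theo:rings}
For a local ring $R$ the following are equivalent.
\begin{enumerate}
 \item Every non-zero quotient of $R$ is fppf-local.
 \item $R$ is \aic{}, and for every non-unit $f \in R$, every free $R/f$-algebra of rank four has a point.
 \item $R$ is an \aic{} chain ring.
\end{enumerate}
\end{theo}

\begin{proof}
(1 $\Rightarrow$ 2) is immediate, and (2 $\Rightarrow$ 3) follows from Lemma~\ref{lemm:free} and Proposition~\ref{prop:chain}.

(3 $\Rightarrow$ 1). Condition (3) passes to non-zero quotients, so it suffices to find a point of a finite free $R$-algebra $B$ of positive rank. This amounts to solving finitely many polynomial equations, so we may replace $R$ by an $\aleph_1$-saturated ultrapower. Use Lemma~\ref{lemm:cover} to lift the structure constants of $B$ along some $\phi: V \to R$. The finitely many equations expressing that they define a commutative unital associative algebra hold modulo some $g \in \ker \phi$. So $B$ is the base change of a finite free $V/g$-algebra, and Proposition~\ref{prop:valuation} applies.
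\end{proof}

\section{Lifting of covers and direct images} \label{sect:topology}

In this section we translate Theorem~\ref{theo:rings} into statements about topologies on $\Sch/S$. We write $V_Z$ for $Z \times_X V$.

Let $\tau$ be a topology finer than the Zariski topology. A ring $R$ with a morphism $\Spec(R) \to S$ is \emph{$\tau$-local} if every $\tau$-cover is jointly surjective on $R$-points. For $\tau = \fppf$ this agrees with our earlier definition by the usual limit arguments. Testing on the generating families shows that the $\fch$-local rings are the \aic{} chain rings. We use the following form of Deligne's theorem \cite[Lem.\ 1.1, Thm.\ 2.3]{GK15}.
\begin{itemize}
 \item[($\ast$)] If $\tau$ is finitary, a family in $\Sch/S$ is a $\tau$-cover if and only if it is jointly surjective on $R$-points for every $\tau$-local $R$.
\end{itemize}

\begin{defi}
Let $Z \to X$ be a closed immersion in $\Sch/S$. A family $\{U_i \to Z\}$ \emph{lifts in $\tau$} if there is a $\tau$-cover $\{V_j \to X\}$ such that each $(V_j)_Z$ is empty or admits a $Z$-morphism to some $U_i$. We say that $\tau$ has the \emph{lifting property} if every $\tau$-cover of every closed subscheme lifts in $\tau$.
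\end{defi}

\begin{lemm} \label{lemm:liftPoints}
Suppose $\tau$ is finitary. Then $\{U_i \to Z\}$ lifts in $\tau$ provided that, for every $P = \Spec(R) \to X$ with $R$ $\tau$-local and $P_Z \neq \varnothing$, the morphism $P_Z \to Z$ factors through some $U_i$.
\end{lemm}

\begin{proof}
This is the argument of \cite[Prop.\ 4.5]{GK15}. Write $P$ as a cofiltered limit of affine schemes $V$ of finite type over $X$. If $P_Z$ is empty, or maps to $U_i$, then the same is true of some $V_Z$. By ($\ast$) the $V$ with one of these two properties cover $X$.
\end{proof}

Exactness for abelian sheaves yields, a priori, only a formal linear combination of lifts. The second part of the next proposition extracts an actual lift. It is an analogue of Laudal's theorem on categories of cohomological dimension zero \cite{Lau72}.

\begin{prop} \label{prop:exact}
If $\tau$ has the lifting property, then
\[ i_*: \Shv_\tau(\Sch/Z, \Ab) \to \Shv_\tau(\Sch/X, \Ab) \]
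is exact for every closed immersion $i: Z \to X$ in $\Sch/S$. The converse holds if $\tau$ is finitary and subcanonical.
\end{prop}

\begin{proof}
The functor $i_*$ is left exact. Given an epimorphism $G' \to G$ and a section of $i_*G$ over $V$, choose a cover of $V_Z$ on which the section lifts to $G'$, and apply the lifting property to $V_Z \to V$. This proves the first statement.

For the converse, let $\{U_i \to Z\}$ be a finite cover, $U = \amalg U_i$, and $P \to X$ as in Lemma~\ref{lemm:liftPoints}. Since $P_Z$ is local, it suffices to lift $P_Z \to Z$ to $U$. Consider the factorizations $P \to V \to X$ with $V \in \Sch/S$ affine, and the topoi $\cE_V = \Shv_\tau(\Sch/V_Z)$. These are quasi-compact and have enough points. The word \emph{eventually} means: after replacing $V$ by a smaller neighbourhood of $P$ and restricting all data to it. We have:
\begin{enumerate}[(a)]
 \item a global section of the target of an epimorphism of abelian sheaves eventually lifts to the source;
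 \item a global section of the constant sheaf $\ZZ$ is eventually an integer.
\end{enumerate}
Here (a) holds by exactness for $V_Z \to V$, as $P$ is $\tau$-local. For (b), our hypotheses on $\tau$ make $\ZZ$ the sheaf of Zariski locally constant functions, and $P_Z$ is connected. If $C$ is a closed subtopos of $\cE_V$, direct image from $C$ is exact and $\ZZ \to \ZZ_C$ is an epimorphism, so (a) and (b) hold on $C$ as well.

Call $C$ \emph{persistent} if it is not eventually empty. Then $\cE_V$ itself is persistent, since $\tau$ is subcanonical. Two persistent closed subtopoi $C, C'$ cannot be disjoint. Otherwise $\ZZ \to \ZZ_C \oplus \ZZ_{C'}$ would be an epimorphism, and the section $(1,0)$ would contradict (a) and (b).

Let $\ZZ[U]$ be the free abelian sheaf on $U$. By (a) it eventually has a global section $\sigma$ of degree one. Let $O_n$ be the open subtopos over which $\sigma$ is locally a linear combination of at most $n$ sections of $U$. Take the least $n$ for which $O_n$ is eventually everything, and shrink $V$ accordingly. Then $n \geq 1$, and the closed complement $C$ of $O_{n-1}$ is persistent. Locally $\sigma = \sum_{i=1}^n m_iu_i$, and at every point of $C$ the $m_i$ are non-zero and the $u_i$ distinct. So the support of $\sigma$ is a locally constant subsheaf of $U|_C$ of cardinality $n$.

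Let $d \geq 1$ be minimal such that $U|_C$ eventually has a locally constant subsheaf $\Sigma$ of cardinality $d$. By (a), $\ZZ[\Sigma]$ eventually has a section of degree one, which we view as a function $\Sigma \to \ZZ$. It takes finitely many values. Its level sets are locally constant subsheaves, whose cardinalities are eventually constant by (b). By minimality the function is then a constant $m$, and $md = 1$. Hence $d = 1$, and $U$ has a section $u$ over $C$.

By (a), $u$ eventually extends to a global section $\sigma'$ of $\ZZ[U]$. Let $C'$ be the closed complement of the locus where $\sigma'$ lies in the subsheaf $U \subseteq \ZZ[U]$. It is disjoint from $C$, so it is eventually empty. Then $\sigma'$ is a $Z$-morphism $V_Z \to U$, as $\tau$ is subcanonical.
\end{proof}

\begin{theo} \label{theo:topology}
Let $S$ be a separated noetherian scheme.
\begin{enumerate}
 \item The topology $\fch$ is finer than the fppf topology and has the lifting property. Direct image of abelian $\fch$-sheaves along a closed immersion is exact.
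 \item Let $\tau$ be a topology finer than the fppf topology. If all fppf covers of closed subschemes lift in $\tau$, then $\tau$ is finer than $\fch$.
 \item Suppose $S \neq \varnothing$, and let $\tau$ be a finitary subcanonical topology finer than (or equal to) the fppf topology. Then direct image of abelian $\tau$-sheaves is not exact for some closed immersion in $\Sch/S$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) By Theorem~\ref{theo:rings} every $\fch$-local ring is fppf-local, so fppf covers are $\fch$-covers by ($\ast$). Non-zero quotients of \aic{} chain rings are \aic{} chain rings, so Lemma~\ref{lemm:liftPoints} and Proposition~\ref{prop:exact} give the rest.

(2) For $X \in \Sch/S$ and $s,x,y \in \Gamma(X, \OO_X)$, set $t = s$ and consider
\[ X' = \Spec \OO_X[a,b,c,w_1, \dots, w_6]/(F_j - s^2w_j)_{j} \to X. \]
An affine $X$-scheme $V$ maps to $X'$ if and only if $B(s,s,x,y)$ has a point in $\OO(V)/s^2$. By hypothesis the fppf cover $\Spec B(s,s,x,y)$ of the zero scheme of $s^2$ lifts in $\tau$. Hence $X' \to X$ is a $\tau$-cover. So $\tau$ is finer than the finitary topology $\tau_0$ generated by these morphisms and the fppf covers. The $\tau_0$-local rings are \aic{} chain rings by Proposition~\ref{prop:chain}, so $\tau_0$ is finer than $\fch$ by ($\ast$).

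(3) Otherwise $\tau$ is finer than $\fch$, by Proposition~\ref{prop:exact} and (2). Let $k$ be the residue field of a closed point of $S$, and $X = \Spec k[x,y]/(x^2,y^2)$. The non-zero function $xy$ vanishes on both members of the cover \eqref{equa:blowup}. So the presheaf represented by $\mathbb{A}^1_S$ is not a $\tau$-sheaf.
\end{proof}

\begin{rema}
The local schemes for closed covers are the integral ones, and the h-local rings are the \aic{} valuation rings \cite[Thm.\ 2.6]{GK15}. So by ($\ast$) the h topology is generated by $\fch$ and the closed covers. This gives a description of it which does not mention proper morphisms: it is the coarsest topology containing the fppf covers and the closed covers in which fppf covers lift along closed immersions.
\end{rema}

\section{Closed subschemes of smooth varieties} \label{sect:subschemes}

In this section we fix the closed immersion. Proposition~\ref{prop:comparable} needs an equation which factors as $st$. We will create one by extracting roots, taking care that relations known only modulo the ideal do not destroy it.

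\begin{prop} \label{prop:necessary}
Let $(O, \m)$ be a regular local ring and $I \subseteq \m$ an ideal. Suppose that every finite free $O/I$-algebra of positive rank has a point in $R/IR$ for some flat local homomorphism $O \to R$. Then $O/I$ is regular, or its maximal ideal is principal.
\end{prop}

\begin{proof}
Replacing $O$ by a regular quotient, we may assume $I \subseteq \m^2$. Suppose that $I \neq 0$ and $e = \dim O \geq 2$. There is a regular system of parameters $x_1, \dots, x_e$ such that $I$ has non-zero image in the discrete valuation ring $\bar O = O/(x_1, \dots, x_{e-1})$. Indeed, starting from any system, the elements $x_1 + x_2^n$ are pairwise non-associate primes, so one of them does not divide a given non-zero element of $I$, and we continue by induction. Choose $g \in I$ generating $I\bar O$, and write $g = \sum x_ih_i$ with $h_i \in \m$.

\emph{The cover.} We build a tower of finite free algebras over $O/I$. Adjoin a square root of $x_i$ and one of $h_i$, and call their product $\gamma_i$. Then $\sum \gamma_i^2 = 0$. Put $\sigma_0 = \sigma_e = 0$, and for $0 < j < e$ adjoin a square root $\sigma_j$ of $\gamma_1^2 + \dots + \gamma_j^2$. For $1 \leq j \leq e$ adjoin square roots of $\sigma_j - \sigma_{j-1}$ and of $\sigma_j + \sigma_{j-1}$, and call their product $\delta_j$. The elements
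\[ s_j = \gamma_j - \delta_j, \qquad t_j = \gamma_j + \delta_j \]
satisfy $s_jt_j = 0$. Everything adjoined so far is nilpotent modulo $\m$, so there is a $\nu \geq 1$ such that each $(s_j,t_j)^\nu$ lies in the ideal generated by $\m$. Now adjoin $y_i$ with $y_i^{\nu+1} = x_i$. Finally, over the resulting ring, take the tensor product of the $e$ algebras $B(s_j,t_j,y_1,y_e)$.

\emph{One of the $s_jt_j$ is an equation.} Suppose this algebra has a point in $R/IR$, with $(R,\n)$ local and flat over $O$. Lift the adjoined roots to $R$, and define $\gamma_j, \delta_j, s_j, t_j \in R$ by the same formulas. All these elements lie in $\n$. If $\alpha^2 \equiv \alpha'$ and $\beta^2 \equiv \beta'$ modulo $IR$ with $\alpha', \beta' \in \n$, then $(\alpha\beta)^2 \equiv \alpha'\beta'$ modulo $\n I$. Therefore
\[ \sum_j s_jt_j = \sum_j (\gamma_j^2 - \delta_j^2) \equiv \sum_j x_jh_j - \sum_j (\sigma_j^2 - \sigma_{j-1}^2) = g \pmod{\n I}. \]
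In the local ring $\bar R = R \otimes_O \bar O$ the element $g$ generates $I\bar R$, and is a non-zero-divisor by flatness. Each $s_jt_j$ lies in $g\bar R$, so the congruence shows that one of them is a unit multiple of $g$. For this $j$, Proposition~\ref{prop:comparable} says that $y_1$ and $y_e$ are comparable in $\bar R/(s_j,t_j)$. Hence an element $\ell$ of the form $y_1 - ry_e$ or $y_e - ry_1$ satisfies $\ell^\nu \in \m R$.

\emph{The contradiction.} Since $y_i^{\nu+1} \equiv x_i$ modulo $\m^2R$, the sequence $(y_i^{\nu+1})_i$ is obtained from $(x_i)_i$ by an invertible matrix. So it generates $\m R$ and is Koszul-regular. The lowest degree in which the Koszul cohomology of a sequence is non-zero is the same as for its extended \v{C}ech complex, so it is unchanged by raising the elements to powers. Hence $y_1, \dots, y_e$ is Koszul-regular, and therefore quasi-regular \cite[Tag 062D]{Sta}: the associated graded ring of the ideal $(y) = (y_1, \dots, y_e)$ is a polynomial ring over $R/(y)$. This is incompatible with $\ell^\nu \in \m R \subseteq (y)^{\nu+1}$.
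\end{proof}

\begin{theo} \label{theo:subschemes}
Let $X$ be a smooth separated scheme of finite type over a perfect field $k$, and $Z \subseteq X$ a closed subscheme. The following are equivalent.
\begin{enumerate}
 \item Every fppf cover of $Z$ lifts in the fppf topology.
 \item For every fppf cover $\{U_i \to Z\}$ there is a jointly surjective family of flat morphisms $\{V_j \to X\}$, subject to no finiteness condition, such that each non-empty $(V_j)_Z$ maps over $Z$ to some $U_i$.
 \item Each connected component of $Z$ is smooth, or is isomorphic to $\Spec k'[x]/(x^n)$ for a finite extension $k'/k$.
\end{enumerate}
\end{theo}

\begin{proof}
(1 $\Rightarrow$ 2). Clear.

(2 $\Rightarrow$ 3). Let $z \in Z$ be a closed point. A finite free $\OO_{Z,z}$-algebra of positive rank spreads out to a cover of an open neighbourhood of $z$, and together with $Z \setminus \{z\}$ this is an fppf cover of $Z$. Taking for $R$ the local ring of some $V_j$ at a point over $z$, we see that Proposition~\ref{prop:necessary} applies to $\OO_{X,z}$. So $\OO_{Z,z}$ is regular, or is artinian with principal maximal ideal. As $k$ is perfect, this gives (3).

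(3 $\Rightarrow$ 1). We use Lemma~\ref{lemm:liftPoints}. Let $R$ be an fppf-local ring over $X$, and suppose the ideal $I \subseteq R$ of the preimage of $Z$ is proper. We may replace $Z$ by the component which receives $\Spec(R/I)$.

If $Z$ is smooth, then $\Spec(R/I) \to Z$ extends to $\Spec(R) \to Z$ because $R$ is henselian. This extension factors through a member of any fppf cover.

Suppose $Z = \Spec k'[x]/(x^n)$, and let $V_0$ be the henselisation of $k'[x]$ at the origin. As $R$ is henselian, $V_0 \to R/I$ lifts to $V_0 \to R$. An fppf cover of $Z$ is refined by a finite free $V_0/x^n$-algebra $B$ of positive rank. Apply Proposition~\ref{prop:valuation} to the integral closure of $V_0$ in an algebraic closure of its fraction field. It shows that $B$ has a point in $V_1/x^n$ for some finite free extension $V_1$ of $V_0$. Since $R$ is fppf-local, $V_1$ has a point in $R$. The composition $B \to V_1/x^n \to R/I$ is the required factorization.
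\end{proof}

\end{document}
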